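\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\F{\mathcal{F}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}

\begin{document}

\title[The diameter of the stopped spider process]{A short proof of the sharp bound for the diameter of the stopped spider process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bednarz, Ernst and Os\k{e}kowski found the best constant $C_n$ in the inequality
$$ \E D_\tau\leq C_n\sqrt{\E\tau},$$
where $D$ is the diameter of the Brownian spider process on $n$ rays and $\tau$ is an integrable stopping time. We give a short proof of their theorem which needs neither a value function nor stochastic calculus. Optional sampling yields an inequality at each distance from the origin, and the sharp bound is the integral of these inequalities.
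\end{abstract}

\maketitle

\section{Introduction.}
The Brownian spider process $S=(S_t)_{t\geq 0}$ goes back to Walsh \cite{Walsh}; see Barlow, Pitman and Yor \cite{BPY} for a systematic treatment. It lives on $n$ rays $R_1,\ldots,R_n$ with a common endpoint $0$, and it is obtained by placing the excursions of a reflecting Brownian motion on rays chosen independently and uniformly. We take $S_0=0$ and write $|x|$ for the distance from $x$ to the origin. The $j$-th \emph{rib} at time $t$ is the part of $R_j$ visited up to that time, and we denote its length by $Y^j_t$. For $n\geq 2$, let $Y_t\geq W_t$ be the two largest of the numbers $Y^1_t,\ldots,Y^n_t$. Then
$$ D_t=Y_t+W_t$$
is the diameter of the visited set in the British rail metric. We are concerned with the least constant $C_n$ such that
\begin{equation}\label{main_inequality}
\E D_\tau\leq C_n\sqrt{\E\tau}
\end{equation}
for all integrable stopping times $\tau$ of $S$.

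For one ray, where $D=Y$, Dubins and Schwarz \cite{DS} obtained $C_1=\sqrt2$. Dubins, Gilat and Meilijson \cite{DGM} proved that $C_2=\sqrt3$; see also Ernst \cite{E}. Dubins asked for the analogous bound on the sum of all $n$ ribs, and a solution of that different problem is presented by Peskir \cite{P}. The constants $C_n$, $n\geq 3$, were determined by Bednarz, Ernst and Os\k{e}kowski \cite{BEO}, and our aim is to give a simpler proof of their result.

To state it, put $m=n-1$ and, as in \cite{BEO}, let
$$ \varphi(s)=ms-\frac{m^2}{2}+\frac{m^2-1}{2}\,e^{-2s/m},\qquad s\geq 0.$$
One checks directly that
\begin{equation}\label{ode}
\varphi(0)=-\frac12,\qquad \varphi'(s)=2\left(s-\frac{\varphi(s)}{m}\right)\geq \frac1m.
\end{equation}
In particular, $\varphi$ has a unique zero $s_*>0$. Define
\begin{equation}\label{kappa}
\kappa_n=\frac12+\int_0^{s_*}\frac{s+\frac12+\varphi(s)}{s+\frac12-\varphi(s)/m}\,\varphi'(s)\,\mathrm{d}s.
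\end{equation}

\begin{theorem}\label{main_theorem}
For $n\geq 2$, the best constant in \eqref{main_inequality} is
$$ C_n=2\sqrt{\kappa_n},$$
and it is attained by the stopping time \eqref{rule} below. For $n\geq3$, $\kappa_n$ is the number $U(0,0,0)$ of \cite{BEO}.
\end{theorem}

For $n=2$ we have $\varphi(s)=s-\frac12$ and $\kappa_2=\frac34$, so the bound of \cite{DGM} is included.

Let us comment on the method. As in \cite{DS,DGM,BEO}, scaling reduces the problem to maximizing $\E(D_\tau-\tau)$. In \cite{BEO} this is done by encoding $S$ as a skew Brownian motion with jumps, constructing a piecewise defined value function of three variables, and verifying that it majorizes the gain and is excessive. Here we decompose the cost instead:
$$ \E\tau=\E|S_\tau|^2=\int_0^\infty 2\,\E(|S_\tau|-s)^+\,\mathrm{d}s.$$
The part of the cost at level $s$ pays for three events: the longest rib reaching $s+\frac12$, the second longest rib reaching $s+\frac12$, and, if $s<s_*$, the second longest rib reaching $-\varphi(s)$. As $s$ varies, these events account for all of the diameter except the initial piece $Y_\tau\wedge\frac12$. One stopping time gives equality at every level at once.

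The function $\varphi$ and the optimal stopping rule, which we rewrite ray by ray, are due to \cite{BEO}, but no result of that paper is used to determine $C_n$. The device of bounding a hitting probability by $\E(M_\tau-s)^+$ for a martingale $M$, and then integrating over levels, descends from Doob's maximal inequality. It is familiar from the work of Hobson \cite{H} and of Brown, Hobson and Rogers \cite{BHR}. Our Lemma \ref{level} is closest in spirit to the two-barrier inequalities of Cox and Ob\l\'oj \cite{CO} for martingales on the line.

Section \ref{sec2} collects two elementary facts about $S$. Section \ref{sec3} proves the inequality at a fixed level and exhibits the case of equality. Theorem \ref{main_theorem} is deduced in Section \ref{sec4}.

\section{Preparation.}\label{sec2}

We use the following standard properties of the spider process (see \cite{BPY}). It is a continuous strong Markov process, and $|S|$ is a reflecting Brownian motion. Started at $x\neq0$, it moves as a Brownian motion along the ray of $x$ until it hits $0$. Started at $0$, its law is invariant under Brownian scaling and under permutations of the rays. We write $(\F_t)_{t\geq0}$ for its filtration.

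\subsection{A martingale for each ray}
For $j=1,\ldots,n$, set
$$ M^j_t=h_j(S_t),\qquad\mbox{where}\qquad h_j(x)=\begin{cases}
|x| & \mbox{if }x\in R_j,\\
-|x|/m & \mbox{otherwise.}
\end{cases}$$
Up to normalization, these are the martingales considered in \cite{BPY}. We include the short verification.

\begin{lemma}\label{martingales}
Each $M^j$ is a continuous martingale. If $\E\tau<\infty$, then $(M^j_{t\wedge\tau})_{t\geq0}$ is uniformly integrable and $\E|S_\tau|^2=\E\tau$.
\end{lemma}
\begin{proof}
Since $\sum_jh_j=0$, symmetry gives $\E_0h_j(S_t)=0$. For a general starting point $x$, let $\zeta$ be the hitting time of $0$. The strong Markov property gives
$$\E_xh_j(S_t)=\E_xh_j(S_{t\wedge\zeta})=h_j(x),$$
because $h_j(S_{t\wedge\zeta})$ is a constant multiple of a Brownian motion stopped at zero. Thus $M^j$ is a martingale. Also, $|S|$ is a submartingale and $|S_t|^2-t$ is a martingale, so $\E\sup_{t\leq\tau}|S_t|^2\leq4\E\tau$ by Doob's inequality. As $|M^j|\leq|S|$, the remaining claims follow by domination.
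\end{proof}

\subsection{A ruin probability}
Fix $0\leq w<y$ and introduce the stopping times
\begin{equation}\label{times}
\sigma_j=\inf\{t\geq 0:Y^j_t\geq y\},\qquad \sigma=\min_j\sigma_j,\qquad \rho=\inf\{t\geq0:W_t\geq w\}.
\end{equation}
Note that $\sigma$ is the hitting time of $y$ by $|S|$, so it is almost surely finite.

\begin{lemma}\label{ruin}
We have $M^j_\rho=-w/m$ on $\{\sigma_j<\rho<\infty\}$, and
$$ \PP(\rho\leq\sigma)=\frac{y-w}{y+w/m}.$$
\end{lemma}
\begin{proof}
If $w=0$, then $\rho=0$ and both claims are trivial. Let $w>0$, and let $R_i$ be the ray on which $|S|$ first reaches $w$. At that moment $M^i=w$. The time $\rho$ is the first time $S$ is at distance $w$ on another ray, that is, the first subsequent time at which $M^i=-w/m$. Only the $i$-th rib can reach length $y$ before $\rho$, which gives the first claim. It also shows that $\rho\leq\sigma$ precisely when the martingale $M^i$, from its value $w$, leaves $(-w/m,y)$ through the lower endpoint. The second claim is now the gambler's ruin formula.
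\end{proof}

\section{On the estimate at a fixed level}\label{sec3}

Put $\psi=\max\{-\varphi,0\}$. This function decreases from $\frac12$ to $0$ on $[0,s_*]$ and vanishes afterwards. Throughout this section we fix $s>0$ and use the stopping times \eqref{times} with
$$ y=s+\tfrac12,\qquad w=\psi(s).$$
We write $p(s)=(y-w)/(y+w/m)$ for the probability computed in Lemma \ref{ruin}.

\begin{lemma}\label{level}
For every integrable stopping time $\tau$,
\begin{equation}\label{level_inequality}
\begin{split}
\PP(Y_\tau\geq y)+\PP(W_\tau\geq y)+2\left(s+\frac wm\right)\big[\PP(W_\tau\geq w)&-p(s)\big]\\
&\leq 2\,\E(|S_\tau|-s)^+.
\end{split}
\end{equation}
Let $A_j=\{\sigma_j\leq\tau\}\setminus\{\sigma_j<\rho\leq\tau\}$. Equality holds in \eqref{level_inequality} if, almost surely,
\begin{itemize}
\item[(a)] for each $j$, we have $M^j_\tau\geq s$ on $A_j$ and $M^j_\tau\leq s$ off $A_j$;
\item[(b)] $\sigma_j\leq\tau$ for at most two indices $j$;
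\item[(c)] $\tau<\rho$ implies $\sigma<\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
The event $\{\sigma_j\leq\tau\}$ belongs to $\F_{\sigma_j}$, and on it $M^j_{\sigma_j}-s=\frac12$. Its subset $\{\sigma_j<\rho\leq\tau\}$ belongs to $\F_\rho$, and on it $M^j_\rho-s=-(s+w/m)$. By optional sampling,
\begin{equation}\label{one_ray}
\begin{split}
\E(M^j_\tau-s)^+&\geq\E\big[(M^j_\tau-s)1_{A_j}\big]\\
&=\frac12\,\PP(\sigma_j\leq\tau)+\left(s+\frac wm\right)\PP(\sigma_j<\rho\leq\tau),
\end{split}
\end{equation}
with equality under (a). We now sum over $j$. On the left, $\sum_j(M^j_\tau-s)^+=(|S_\tau|-s)^+$. On the right, counting the ribs of length at least $y$ gives
$$ \sum_j\PP(\sigma_j\leq\tau)\geq\PP(Y_\tau\geq y)+\PP(W_\tau\geq y),$$
with equality under (b). Finally, the events $\{\sigma_j<\rho\}$ are disjoint, since $w<y$, and their union is $\{\sigma<\rho\}$. Hence
\begin{align*}
\sum_j\PP(\sigma_j<\rho\leq\tau)=\PP(\sigma<\rho\leq\tau)&\geq\PP(\rho\leq\tau)-\PP(\rho\leq\sigma)\\
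&=\PP(W_\tau\geq w)-p(s),
\end{align*}
with equality under (c).
\end{proof}

Consider the following stopping time, which does not depend on $s$:
\begin{equation}\label{rule}
\tau_*=\inf\Big\{t\geq0:\mbox{ for some }j,\ S_t\in R_j,\ Y^j_t\geq|S_t|+\tfrac12,\ W_t\geq\psi(|S_t|)\Big\}.
\end{equation}
Here the origin belongs to every ray. In words, we stop once $S$ is at least $\frac12$ below the tip of its current rib, provided the second longest rib has length at least $\psi(|S|)$.

\begin{lemma}\label{equality}
The stopping time $\tau_*$ is integrable, satisfies $Y_{\tau_*}\geq\frac12$, and gives equality in \eqref{level_inequality} for every $s>0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Wait until $|S|=s_*+\frac12$, and then until $Y-|S|=\frac12$. During the second wait $|S|\geq s_*>0$, so $S$ moves as a Brownian motion on the ray of the longest rib. At its end $\psi(|S|)=0$, and the condition in \eqref{rule} is met. The first wait has mean $(s_*+\frac12)^2$. The second has mean $\frac14$, by L\'evy's theorem that the distance of Brownian motion from its running maximum is a reflecting Brownian motion. Thus $\E\tau_*<\infty$.

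Write $\tau=\tau_*$ and $r=|S_\tau|$. By continuity, there is an index $k$ with
$$ S_\tau\in R_k,\qquad Y^k_\tau\geq r+\tfrac12,\qquad W_\tau\geq\psi(r).$$
In particular, $Y_\tau\geq\frac12$. It remains to check (a), (b) and (c).

\smallskip

\emph{Step 2.} After two ribs have reached length $y$, the process must visit the origin before a third rib can do so. At that visit $W\geq\frac12=\psi(0)$, so the condition in \eqref{rule} is met. This proves (b). Next, since $\psi$ is nonincreasing,
\begin{equation}\label{early}
\tau<\rho\quad\Longrightarrow\quad\psi(r)\leq W_\tau<\psi(s)\quad\Longrightarrow\quad r>s.
\end{equation}
In that case $Y^k_\tau>y$, so $\sigma\leq\tau<\rho$. This proves (c).

\smallskip

\emph{Step 3.} To prove (a), fix $j$ and distinguish three cases.

\smallskip

\noindent\underline{Case I}: $\tau<\sigma_j$, so $A_j$ fails. If we had $M^j_\tau>s$, then $j=k$ and $r>s$. This would give $Y^j_\tau>y$, a contradiction.

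\smallskip

\noindent\underline{Case II}: $\sigma_j\leq\tau<\rho$, so $A_j$ holds. Both $Y^j_\tau$ and $Y^k_\tau$ are at least $\frac12$, while $W_\tau<w<\frac12$. Hence $j=k$, and $M^j_\tau=r>s$ by \eqref{early}.

\smallskip

\noindent\underline{Case III}: $\sigma_j\vee\rho\leq\tau$. The process $M^j$ does not take the value $s$ on $[\sigma_j\vee\rho,\tau)$, because at such a time the condition in \eqref{rule} would be met. If $\rho\leq\sigma_j$, then $A_j$ holds and $M^j_{\sigma_j\vee\rho}=y>s$, so $M^j_\tau\geq s$ by continuity. If $\sigma_j<\rho$, then $A_j$ fails and $M^j_{\sigma_j\vee\rho}=-w/m<s$, so $M^j_\tau\leq s$.
\end{proof}

\section{Proof of Theorem \ref{main_theorem}}\label{sec4}

\emph{Step 1. Integration over the levels.} Let $\tau$ be an integrable stopping time. We integrate \eqref{level_inequality} over $s\in(0,\infty)$. The right-hand side gives $\E|S_\tau|^2=\E\tau$, and the first two terms on the left give $\E(Y_\tau-\frac12)^++\E(W_\tau-\frac12)^+$. The third term vanishes for $s\geq s_*$, where $w=0$ and $p(s)=1$. For $s<s_*$ we have $w=-\varphi(s)$, and the coefficient $2(s+w/m)$ equals $\varphi'(s)$ by \eqref{ode}; this is the reason for the choice of $\varphi$. The third term therefore contributes
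$$ \int_0^{1/2}\PP(W_\tau\geq w)\,\mathrm{d}w-\int_0^{s_*}p(s)\varphi'(s)\,\mathrm{d}s=\E\big(W_\tau\wedge\tfrac12\big)-\big(\kappa_n-\tfrac12\big).$$
Collecting the terms, we obtain
\begin{equation}\label{linear}
\E D_\tau\leq\E\big(Y_\tau\vee\tfrac12\big)+\E W_\tau\leq\kappa_n+\E\tau.
\end{equation}
By Lemma \ref{equality}, both inequalities are equalities for $\tau=\tau_*$.

\smallskip

\emph{Step 2. Scaling.} For $\lambda>0$, apply \eqref{linear} to the spider process $(\lambda S_{t/\lambda^2})_{t\geq0}$ and its stopping time $\lambda^2\tau$. This gives $\E D_\tau\leq\lambda^{-1}\kappa_n+\lambda\E\tau$, and taking the infimum over $\lambda$ yields
$$ \E D_\tau\leq2\sqrt{\kappa_n\E\tau}.$$
On the other hand, $0<\E\tau_*<\infty$ and
$$ \E D_{\tau_*}=\kappa_n+\E\tau_*\geq2\sqrt{\kappa_n\E\tau_*}.$$
Hence $C_n=2\sqrt{\kappa_n}$, and $\tau_*$ attains this constant.

\smallskip

\emph{Step 3. Comparison of the formulas.} It remains to match \eqref{kappa} with the expression in \cite{BEO}. Put $N(s)=m(s+\frac12)-\varphi(s)$. The number $U(0,0,0)$ is defined in \cite[Corollary 3.6]{BEO} by
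$$ U(0,0,0)=\int_{-1/2}^0U\big(\tfrac12,\tfrac12,z\big)\frac{2nm}{(m-2z)^2}\,\mathrm{d}z.$$
The values under the integral are specified in Corollaries 3.3 and 3.5 there.\footnote{Numbering refers to the arXiv version of May 2021. The integrand in its Corollary 3.5 is the derivative from its Lemma 3.4, so the $\varphi(y-\frac12)$ printed in the denominator is to be read as $\varphi(s-\frac12)$, where $s$ is the variable of integration.} For $0\leq s\leq s_*$ they read
$$ u(s):=U\big(\tfrac12,\tfrac12,\varphi(s)\big)=\frac12-\varphi(s)+s^2-\int_0^s\frac{ma}{N(a)}\,\mathrm{d}a.$$
Thus $u(0)=1$ and, by \eqref{ode},
$$ u'=\frac{2\varphi}{m}-\frac{ms}{N}=-\frac{(m-2\varphi)(ms-\varphi)}{mN}=-\frac{(m-2\varphi)\varphi'}{2N}.$$
The function $v=2n\varphi/(m-2\varphi)$ satisfies $v(0)=-1$, $v(s_*)=0$ and $v'=2nm\varphi'/(m-2\varphi)^2$. Substituting $z=\varphi(s)$ and integrating by parts, we get
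$$ U(0,0,0)=\int_0^{s_*}uv'\,\mathrm{d}s=1+\int_0^{s_*}\frac{n\varphi\varphi'}{N}\,\mathrm{d}s.$$
The fraction in \eqref{kappa} equals $1+n\varphi/N$, and $\int_0^{s_*}\varphi'\,\mathrm{d}s=\frac12$. Hence the last expression is $\kappa_n$. \qed

\end{document}
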